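\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hp}[definition]{Hypothesis}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{theoremA}{Theorem}
\newtheorem{corA}[theoremA]{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
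\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Fusion systems of bounded sectional rank]{Simple fusion systems of bounded sectional rank at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. For every $r\geq p+4$ we classify the simple saturated fusion systems on $p$-groups of sectional rank $r$, up to finitely many exceptions: each has index prime to $p$ in the fusion system of a simple group of Lie type from an explicit list. For smaller $r$ we show that just one further configuration can occur infinitely often. The proof does not use the classification of finite simple groups.
\end{abstract}

\maketitle

\section*{Introduction}

A saturated fusion system on a finite $p$-group $S$ is a category of injective homomorphisms between subgroups of $S$. It is modelled on the category $\F_S(G)$ of conjugation maps in a finite group $G$ with Sylow $p$-subgroup $S$, and it is called \emph{exotic} if it does not come from such a group. Many simple exotic systems are known at odd primes, and a basic problem is to understand how they arise \cite[Section III.7]{AKO}.

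One way to organize the problem is by the \emph{sectional rank} of $S$, the least $r$ such that all subgroups of $S$ can be generated by $r$ elements. For odd $p$, sectional rank $2$ is covered by work of D\'iaz, Ruiz and Viruel \cite{DRV}, later completed by Parker and Semeraro. Grazian \cite{G} settled sectional rank $3$ for $p\geq5$. For $p=2$, Oliver \cite{O4} treated sectional rank at most $4$. Other classifications prescribe the structure of $S$: an abelian subgroup of index $p$ \cite{O1,COS,OR3}, maximal class \cite{GP}, or small order \cite{PS}.

Here we treat all sectional ranks and all odd primes together, at the cost of finitely many exceptions for each pair $(p,r)$. A large $p$-group of bounded sectional rank contains a homocyclic subgroup $A$ of large exponent that is weakly closed in every saturated fusion system on it. Our first result describes the essential subgroups that prevent $A$ from being normal.

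\begin{theoremA}\label{thm.essential}
Let $p$ be an odd prime, let $\F$ be a saturated fusion system on a $p$-group $S$, and let $A$ be a weakly closed homocyclic subgroup of exponent at least $p^4$. Let $E$ be an $\F$-essential subgroup with $A\nleq E$. Then $O^{p'}(\Out_\F(E))\cong\SL_2(p)$, and $E=Q_1\cdots Q_kD$, where
\begin{itemize}
\item the groups $Q_i$ commute pairwise, are isomorphic to $\C_p\times\C_p$ or $p^{1+2}_+$, and are permuted transitively by the subgroup $D$;
\item $\Aut_\F(E)$ is generated by the normalizer of $\Aut_S(E)$ and a subgroup that centralizes $D$ and normalizes each $Q_i$.
\end{itemize}
\end{theoremA}

When $E=Q_1$, the group $E$ is a pearl in the sense of Grazian \cite{pearls}. We shall see that each $Q_i$ gives rise to a group of the following kind in the automizer of $A$. A \emph{cycle group} on a $\QQ_p$-vector space $V$ is a subgroup $F\cong\AGL_1(p)$ of $\GL(V)$ with $\dim[V,F]=p-1$. Our second result is a linear analogue of Jordan's theorem on primitive permutation groups containing a $p$-cycle.

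\begin{theoremA}\label{thm.linear}
Let $p$ be an odd prime and let $W\leq\GL_n(\QQ_p)$ be a finite irreducible group generated by cycle groups. Suppose that $n\geq p+2$, or that $p=3$ and $n\geq3$. Then $W$ is one of the following reflection groups: $W(A_n)$; $G(m,m,n)$ with $1<m\mid p-1$; $W(F_4)$ or $W(E_6)$ with $p=3$; $W(E_7)$ or $W(E_8)$ with $p\in\{3,5\}$.
\end{theoremA}

These two theorems lead to the main result.

\begin{theoremA}\label{thm.main}
Let $p$ be an odd prime and $r$ a positive integer. Apart from finitely many isomorphism types, every simple saturated fusion system $\F$ on a $p$-group $S$ of sectional rank at most $r$ satisfies one of the following.
\begin{enumerate}
\item $\F\cong\F_S(G)$, where $q\equiv1\bmod p$ and $G$ is $\PSL_{n+1}(q)$ or $\mathrm{P}\Omega^+_{2n}(q)$, or $G$ is $F_4(q)$ or $E_6(q)$ and $p=3$, or $G$ is $E_7(q)$ or $E_8(q)$ and $p\in\{3,5\}$.
\item $\F\cong O^{p'}(\F_S(\PSL_{mn}(q)))$, where $q$ has multiplicative order $m\geq3$ modulo $p$.
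\item $S$ has sectional rank at most $p+3$ (at most $4$ if $p=3$). It has a weakly closed subgroup $T$ of index $p$ such that $\Omega_1(T)$ is elementary abelian of order at least $p^{p-1}$. Every $\F$-essential subgroup other than $T$ has the form $Q\C_S(Q)$ with $Q\cong\C_p\times\C_p$ or $p^{1+2}_+$.
\end{enumerate}
\end{theoremA}

\begin{corA}
Let $p$ be odd and let $r\geq p+4$, or let $p=3$ and $r\geq5$. Then all but finitely many simple saturated fusion systems on $p$-groups of sectional rank $r$ have the form $O^{p'}(\F_S(G))$, with $G$ a simple group of Lie type in characteristic other than $p$. If $p=3$, only finitely many are exotic.
\end{corA}

The systems in (2) are the exotic systems of Broto and M{\o}ller \cite{BM} and Ruiz \cite{Ru}. For the simplicity of the systems in (1) and (2), see \cite{OR}. Case (3) cannot be omitted, since it contains infinite families of exotic systems from \cite{DRV,O1,OR3}. We do not determine $T$ up to isomorphism in that case. Our proof uses a limit argument and gives no bound on the number of exceptions.

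Several ideas come from earlier work. Weakly closed abelian subgroups that are not normal were studied by Oliver \cite{O2}, building on Goldschmidt's work. Extending automorphisms along a tower of normalizers is a method of \cite{pearls,G}. Our use of the Green correspondence follows the treatment of minimally active modules in \cite{COS}. That paper and \cite{OR3} use the classification of finite simple groups to list modules closely related to those of Theorem \ref{thm.linear}, for Sylow subgroups of order $p$. Passing to a limit of counterexamples is in the spirit of Larsen and Pink \cite{LP}, and the resulting divisible group plays the part of the maximal torus in \cite{BLO3}.

\vspace{2mm}
\emph{Organization of the paper.} Theorems \ref{thm.essential} and \ref{thm.linear} are proved in Sections 1 and 2. In Section 3 we attach a torus and a finite linear group to any infinite sequence of fusion systems of bounded sectional rank. In Section 4 we show that this group is irreducible if the systems are simple. Section 5 identifies the systems and completes the proof of Theorem \ref{thm.main}.

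\vspace{2mm}
From now on the prime $p$ is odd.

\section{Structure of $\F$-essential subgroups and proof of Theorem \ref{thm.essential}}

We follow the terminology of \cite{AKO} and write maps on the right. An automorphism \emph{stabilizes} a series if it normalizes each term and centralizes each factor. We use these standard facts.
\begin{itemize}
\item[(F1)] Let $P$ be $\F$-centric and $P\leq R\leq\N_S(P)$. An element of $\Aut_\F(P)$ normalizing $\Aut_R(P)$ extends to an element of $\Aut_\F(R)$. Two morphisms on an overgroup of $P$ that agree on $P$ differ by conjugation by an element of $\Z(P)$ \cite[Proposition A.8]{BLO}.
\item[(F2)] (Thompson's lemma \cite[Theorem 5.3.4]{Gor}.) Suppose a $p'$-group $\Theta$ and a $p$-group $D$ have commuting actions on a $p$-group $P$. If $\Theta$ centralizes $\C_P(D)$, then it centralizes $P$.
\item[(F3)] A constrained fusion system has a model $M$ \cite[Theorem III.5.10]{AKO}, and $\C_M(P)\leq P$ for every centric subgroup $P$.
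\end{itemize}

\begin{hp}\label{hp1}
$\F$ is a saturated fusion system on $S$, and $A\unlhd S$ is homocyclic of exponent $p^\kappa$ with $\kappa\geq4$. The subgroup $E$ is $\F$-essential and $A\nleq E$.
\end{hp}

Let $R=\N_S(E)$, let $G$ be a model for $\N_\F(E)$, and let $H/E$ be the smallest strongly $p$-embedded subgroup of $G/E$ containing $R/E$. Put $Z_1=A\cap E$ and $N=A\cap R$. Then $N/Z_1=\C_{A/Z_1}(E)\neq1$. Choose $g\in G\setminus H$ such that $B=Z_1\cap Z_1^g$ has maximal order, and put
\[Y=\gen{N,N^g},\qquad X=Z_1Z_1^g.\]
Then $B\leq\Z(Y)$ and $[E,Y]\leq X$. Bars denote images modulo $B$. We put $U=\ov{Z_1^g}$ and $V=\ov X=\ov{Z_1}\times U$.

\begin{lemma}\label{quad}
Let $a\in N\setminus Z_1$.
\begin{enumerate}
\item $V$ is elementary abelian, $[X,Y]$ has exponent $p$, $Z_1=\Omega_1(Z_1)B$ and $\Omega_2(A)\nleq E$.
\item $N/Z_1$ and $\C_U(E)=\gen{\ov u}$ have order $p$, and $\C_{\ov A}(u)=\ov{Z_1}$.
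\item $YE/E\cong\SL_2(p)$, and $\gen{y,[y,a]}$ is a natural module for this group whenever $1\neq y\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $N/Z_1$ acts faithfully and quadratically on $E/\Phi(E)$, so it is elementary abelian. As $g\notin H$, the group $Y$ is not a $p$-group. Hence $V\neq1$.

If $[y,a]\in B$ for some $y\in Z_1^g\setminus B$, then $Z_1^g\cap Z_1^{ga}>B$. Since $gag^{-1}\notin H$, this contradicts the choice of $g$. Therefore
\begin{equation}\label{iso}
y\mapsto[y,a]\ \text{ is an isomorphism of $E$-modules }U\to\ov{Z_1}.
\end{equation}
By symmetry, commutation with $a^g$ is an isomorphism $\ov{Z_1}\to U$. As $[y,a]^p=[y,a^p]$, the group $V$ is elementary abelian. So taking $p$-th powers is a homomorphism $X\to B\leq\Z(Y)$, and its kernel contains $[X,Y]$. Now \eqref{iso} gives $Z_1=\Omega_1(Z_1)B$. Thus $\Omega_1(A)\nleq B$, whereas $\mho^1(Z_1)\leq B$. Hence $\Omega_2(A)\nleq E$.

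(2) Let $1\neq y\in\C_U(E)$. The group $\C_{\ov A}(y)$ is $E$-invariant and meets $\ov N$ in $\ov{Z_1}$, so it equals $\ov{Z_1}$. Suppose $\C_U(E)$ contains a subgroup $U_2$ of order $p^2$. In $\ZZ[U_2]$, the norm elements of the $p+1$ subgroups of order $p$ add up to $p$ plus the norm element of $U_2$. This gives $\mho^1(A)\leq Z_1$, contrary to (1). So $|\C_U(E)|=p$. By \eqref{iso}, the group $\C_{\ov{Z_1}}(E)$ has order $p$ and contains $[\ov u,N]\cong N/Z_1$.

(3) The elements $a$ and $a^g$ induce opposite transvections on $\C_V(E)\cong\C_p\times\C_p$, so $Y$ induces $\SL_2(p)$ there. The actions of $E$ and $Y$ on $V$ commute. By (F2), a $p'$-element of $Y$ that centralizes $\C_V(E)$ stabilizes $1\leq B\leq X\leq E$ and so is trivial. Thus $Y/O_p(Y)\cong\SL_2(p)$. Moreover $O_p(Y)\leq H\cap H^g$, so $O_p(Y)=Y\cap E$. Hence $Y/X$ is a central extension of $\SL_2(p)$ by a $p$-group, and the preimage of $\Z(\SL_2(p))$ is central in $Y/X$.

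Identify $\ov{Z_1}$ with $U$ by \eqref{iso}. Then $a$ and $a^g$ act on $V$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\tau&1\end{smallmatrix}\right)$ for some $\tau\in\Aut(U)$. Choose an integer $e$ such that $2+e\tau$ annihilates $\ov u$, and put $w=a(a^g)^e$. Then $w^2$ inverts $\C_V(E)$, so it commutes with $a$ on $V$. Since $w^2=(2+e\tau)w-1$ and $wa-aw$ is invertible, we get $2+e\tau=0$. So $\tau$ is a scalar, and (3) follows.
\end{proof}

Let $\zeta$ be a primitive $p$-th root of unity, $\cO=\ZZ_p[\zeta]$ and $\pi=\zeta-1$. Write $|U|=p^k$ and $\ell=(\kappa-2)(p-1)+1\geq2p-1$. For $j\geq0$ let $Z_j/B$ be the kernel of $(u-1)^j$ on $\ov A$. This agrees with the earlier meaning of $Z_1$.

\begin{lemma}\label{layers}
\begin{enumerate}
\item $\ov{Z_\ell}$ is a free $\cO/\pi^\ell$-module of rank $k$, with $u$ acting as $\zeta$. Also $\Omega_2(A)\leq Z_\ell$ and $N\leq Z_2\leq[A,u]B$.
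\item There are bases $x_1,\dots,x_k$ of $U$ and $d_1,\dots,d_k$ of $Z_2/Z_1$ such that $[d_i,x_j]=1$ for $i\neq j$ and the elements $z_i=[d_i,x_i]$ form a basis of $\ov{Z_1}$. The group $E$ permutes the $x_i$ transitively, and $N/Z_1=\gen{d_1\cdots d_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\ov A$ additively. The norm element of $\gen{\ov u}$ maps $\ov A$ into $\ov{Z_1}$. So it annihilates $p\ov A$, which is therefore an $\cO$-module. By Lemma \ref{quad}(1), the socle $\ov{Z_1}$ of this module lies in $p^{\kappa-1}\ov A=\pi^{\ell-1}(p\ov A)$. Hence the $\pi^\ell$-torsion of $p\ov A$ is free of rank $k$ over $\cO/\pi^\ell$. It equals $\ov{Z_\ell}$ because $|\ov{Z_\ell}|\leq p^{k\ell}$. The inclusions follow, the first because $(u-1)^{2p-1}\in p^2\ZZ[\gen{\ov u}]$.

(2) An element $y\in\C_E(\ov{Z_1})$ acts on $\ov{Z_\ell}$ as $1+\pi\rho$ for some $\cO$-linear map $\rho$. Let $\rho(y)$ be the reduction of $\rho$ modulo $\pi$. It acts on each of the layers $Z_{j+1}/Z_j$ with $j<\ell$, which we identify by means of $\pi$. The map $y\mapsto\rho(y)$ is additive and $E$-equivariant. It is injective on $U$, since $\rho(u)=1$.

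The members of $\rho(U)$ commute because $\ell\geq3$. For $y\in U$ we have $0=y^p-1\equiv\pi^p(\rho^p-\rho)\bmod\pi^{p+1}$. As $\ell\geq p+1$, it follows that $\rho(y)^p=\rho(y)$. So $\rho(U)$ is diagonalizable, and by dimension it is the full algebra of diagonal matrices. Let the $\rho(x_i)$ be its primitive idempotents. They are permuted by $E$, transitively because $|\C_U(E)|=p$. Take for the $d_i$ the components of a generator of $N/Z_1$.
\end{proof}

\begin{lemma}\label{indexp}
We have $|R:E|=p$, $H=\N_G(R)$ and $O^{p'}(G/E)=YE/E$. In particular every $\F$-conjugate of $E$ is $\F$-essential.
\end{lemma}

\begin{proof}
Choose $a\in[A,u]\cap N$ outside $Z_1$, and put $I=[A,u]\cap Z_1$. Then $[E,a]\leq I$, $IB=Z_1$ and $I\cap B=[Z_1,u]\leq E'$. Since $\ov{Z_1}\cong U$ is a transitive permutation module for $E$, we get $|IE'/E'|\leq p$. So $a$ is a transvection on $E/\Phi(E)$.

The $p+1$ one-dimensional subspaces of the plane $[E/\Phi(E),Y]$ are the centres of the $Y$-conjugates of $a$. For $w\in G$, the transvection $a^w$ centralizes one of them, say the centre of $a^y$ with $y\in Y$. Then $\gen{a^w,a^y}$ is a $p$-group, so $w\in Hy$. Thus $G=HY$ and $|G:H|\leq p+1$. As $R/E$ acts semiregularly on the conjugates of $H$ other than $H$, it has order $p$. The remaining assertions follow.
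\end{proof}

Fix an involution $t\in Y$. It is central modulo $X$ and inverts $V$. Put
\[Q=[E,t],\qquad D=\C_E(t),\qquad D_0=\C_D(V),\qquad E_0=QD_0.\]
Then $E=QD$, $X=QB$, $X\cap D=B$ and $Q\cap B=Q'$. The group $Q$ has exponent $p$, and by Lemma \ref{indexp} it depends only on $\Aut_\F(E)$. Every coset of $Q'$ in $Q$ contains exactly one element inverted by $t$, so $D_0$ centralizes $Q$. We identify $x_i$ and $z_i$ with these representatives and put $Q_i=\gen{x_i,z_i}$. Note that $z_i\in A$.

Let $L\leq\Aut_\F(E)$ be generated by the automorphisms induced by $p'$-elements of $\C_Y(t)$. As $\C_Y(t)$ stabilizes the series $1\leq B\leq D$, the group $L$ centralizes $D$. It normalizes each $Q_i$ by Lemma \ref{quad}(3). By Lemma \ref{indexp},
\begin{equation}\label{autE}
\Aut_\F(E)=\gen{L,\N_{\Aut_\F(E)}(\Aut_S(E))}.
\end{equation}

For the rest of the section assume that $A$ is weakly closed. Assume also that $E$ is \emph{well placed}, by which we mean that it is $\F$-essential, that it does not contain $A$, and that $|E\cap A|$ is maximal among its $\F$-conjugates. By Lemma \ref{quad}(1) and Alperin's fusion theorem,
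\begin{equation}\label{inN}
\text{every morphism whose domain contains $\Omega_2(A)$ lies in $\N_\F(A)$.}
\end{equation}

\begin{lemma}\label{tN}
The group $E_0$ is $\F$-centric, $t$ normalizes $N$, and $[Z_{j+1},D_0]\leq Z_{j-1}$ for $1\leq j<\ell$.
\end{lemma}

\begin{proof}
No element of $R\setminus E$ centralizes $\C_V(E)$. As $E$ normalizes $\C_S(Q)$, it follows that $\C_S(Q)\leq E$, and so $E_0=Q\C_S(Q)$. Choose a morphism $\varphi\colon\N_S(Q)\to S$ with $Q\varphi$ fully normalized. The same argument applies to $E\varphi$ and gives $\C_S(Q\varphi)\leq E\varphi$. So $Q$ is fully centralized and $E_0$ is $\F$-centric.

The group $N^t/Z_1$ lies in $NX/Z_1\cong N/Z_1\times U$ and is centralized by $E$. If $N^t\neq N$, then $N^t=Z_1\gen{au^i}$ with $a\in N$ and $p\nmid i$. Since $a\in[A,u^i]B$, this group is $A$-conjugate to $Z_1\gen u$. Thus the normal subgroup $Z_1\gen u$ of $E$ is $\F$-conjugate to $N$. As $A$ is weakly closed, every fully normalized conjugate of $N$ lies in $A$. So some morphism defined on $E$ takes $Z_1\gen u$ into $A$. This is impossible, because $E$ is well placed.

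So $t$ normalizes $N$, and it centralizes some $a\in N\setminus Z_1$. Then $[a,D]\leq Z_1\cap D=B$. For $\delta\in D_0$, the matrix $\rho(\delta)$ commutes with $\rho(U)$ and annihilates $d_1\cdots d_k$. Hence $\rho(\delta)=0$.
\end{proof}

For $1\leq j\leq\ell$ put $P_j=Z_jE_0$ and $K_j=Z_jD_0=\C_{P_j}(\ov{Z_2})$. These groups are normalized by $E$, and $P_j\unlhd P_{j+1}$. Let $\mathcal S_j$ denote the series
\[1\leq B\leq Z_1\leq\dots\leq Z_{\max(1,j-1)}\leq K_j\leq P_j.\]

\begin{lemma}\label{tower}
Let $1\leq j<\ell$, and let $\Xi$ be an $E$-invariant $p$-subgroup of $\Aut_\F(P_j)$ containing $\Aut_{Z_{j+1}}(P_j)$. Suppose that $\Xi$ normalizes each term of $\mathcal S_j$ and centralizes $\ov{Z_1}$ and $P_j/K_j$. Then $\Xi\leq\Aut_{P_{j+1}}(P_j)$.
\end{lemma}

\begin{proof}
First let $j=1$. The involution $t$ centralizes or inverts each factor of $\mathcal S_1$. So $\gen{\Xi,\Xi^t,\Inn(E_0)}$ is a $p$-group, and we may assume that it equals $\Xi$. Put $\cX=\Xi/\Inn(E_0)$. By (F1), the automorphisms representing elements of $\C_\cX(D)$ extend to $E$. Their extensions form a $p$-group containing $\Aut_N(E)$, so they are induced by $R$. As they centralize $\ov{Z_1}$, they are induced by $E_0N$. Hence $\C_\cX(D)$ is the image of $N$ and has order $p$.

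By (F2), $t$ centralizes $\cX$. So $\Xi$ normalizes $Q=[E_0,t]$, and the action on $V$ gives a $D$-equivariant homomorphism $\cX\to\Hom(U,\ov{Z_1})$. It is injective on $\C_\cX(D)$, and hence injective. Its image contains the diagonal maps, which come from $Z_2$. These form a direct summand of the $D$-module $\Hom(U,\ov{Z_1})$. Since $|\C_\cX(D)|=p$, the image contains nothing else. This proves the case $j=1$.

Now let $j\geq2$ and $\xi\in\Xi$. Then $u\xi\in u\delta Z_j$ for some $\delta\in D_0$. As $u$ is central in $P_j/Z_{j-1}$, so is $u\xi$. Hence $[\delta,E_0]\leq Z_j\cap D_0=B$. Because $\rho(u\delta)=1$, the elements of $u\delta Z_j$ are conjugate under $Z_{j+1}$ modulo $B$. After multiplying $\xi$ by an element of $\Aut_{Z_{j+1}}(P_j)$, we may therefore assume that $u\xi\in u\delta B$. Both $u$ and $u\delta$ have centralizer $\ov{E_0}$ in $\ov{P_j}$, so $\xi$ normalizes $E_0$. Apply the case $j=1$ to the restriction of $\N_\Xi(E_0)$ to $E_0$, and use (F1).
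\end{proof}

\begin{lemma}\label{single}
Let $\gamma$ be a $p'$-element of $\SL(\ov{Q_i})$. Then $\gamma$ is induced by an $\F$-automorphism of $E_0$ of the same order that commutes with $t$, normalizes $Q_i$, and centralizes $D_0$ and every $Q_j$ with $j\neq i$. Moreover $[Q_i,Q_j]=1$ for $i\neq j$.
\end{lemma}

\begin{proof}
The preceding proof shows that $t$ centralizes $\Out_{Z_2}(E_0)$. So conjugation by a representative of $d_i$, multiplied by a suitable element of $\Aut_Q(E_0)$, is an automorphism $\sigma_i$ commuting with $t$. It induces a transvection on $\ov{Q_i}$ and centralizes the other $\ov{Q_j}$. The group generated by the $\sigma_i$ and $L|_{E_0}$ therefore induces $\prod_i\SL(\ov{Q_i})$ on $V$. It stabilizes $1\leq B\leq D_0$, so its $p'$-elements centralize $D_0$. An automorphism that commutes with $t$ and centralizes $D_0$ is determined by its action on $V$. This proves the first assertion. Taking $\gamma=-1$ shows that the commutator pairing $\ov{Q_i}\times\ov{Q_j}\to Q'$ is trivial.
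\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.essential}}]
The conclusions are invariant under $\F$-conjugation, so we may assume that $E$ is well placed. They follow from Lemmas \ref{layers}, \ref{indexp} and \ref{single}, together with \eqref{autE}.
\end{proof}

Fix a primitive root $\lambda$ modulo $p$. Let $h_i\in\Aut_\F(E_0)$ be the automorphism given by Lemma \ref{single} with $x_i\mapsto x_i^\lambda$ and $z_i\mapsto z_i^{1/\lambda}$.

\begin{lemma}\label{extend}
\begin{enumerate}
\item Each $h_i$ is a morphism in $\N_\F(A)$.
\item If $J\unlhd S$, $[J,A]=1$ and $|J|<p^\ell$, then $J\leq AD_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ be $t|_{E_0}$ or $h_i$. By \eqref{inN}, it suffices to extend $\alpha$ to an $\F$-automorphism of $P_\ell$. Suppose it has been extended to an $\F$-automorphism of $P_j$ that normalizes $K_j$, where $j<\ell$. We have $Z_{j-1}=[P_j,Q]B$, and $Z_{m-1}=[Z_m,Q]B$ for $1\leq m\leq\ell$. So $\alpha$ normalizes each term of $\mathcal S_j$. Let $\Xi$ be the stabilizer of $\mathcal S_j$ in $\Aut_\F(P_j)$. By Lemmas \ref{tN} and \ref{tower}, $\Xi\,\Inn(P_j)=\Aut_{P_{j+1}}(P_j)$. Hence $\alpha$ extends to $P_{j+1}$ by (F1). If $j\geq2$, the extension normalizes $Z_2$, and so also $K_{j+1}$.

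It remains to show that the extension to $P_2$ normalizes $K_2$. We have $P_2/K_1\cong Z_2/Z_1\times U$. The image of $Z_2t$ in this group is the graph of a linear map $f\colon Z_2/Z_1\to U$. As $Z_2t$ is abelian, $f$ is diagonal with respect to the bases $d_i$ and $x_i$. By Lemma \ref{tN} and (F1), $f$ annihilates $d_1\cdots d_k$. So $f=0$ and $t$ normalizes $K_2$. Since $t$ inverts $V$, we have $K_2/K_1=\C_{P_2/K_1}(t)$. By (F1), $h_i$ commutes with $t$ on $P_2/K_1$, so it normalizes $K_2$ as well.

(2) For $j<\ell$, Lemma \ref{tower} applies to the automorphisms of $P_j$ induced by $\N_J(P_j)Z_{j+1}$. So $\N_J(P_j)\leq P_{j+1}$. Thus $J\cap P_{j+1}>J\cap P_j$ unless $J\leq P_j$. It follows that $J\leq P_\ell$, and then $J\leq K_\ell$.
\end{proof}

\begin{theorem}\label{generation}
$\F$ is generated by $\N_\F(A)$ and the groups $L$ attached to the well placed subgroups.
\end{theorem}

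\begin{proof}
Otherwise take a morphism outside the subsystem so generated, with domain of maximal order. By Alperin's fusion theorem we may assume that it is an automorphism of an $\F$-essential subgroup $E$, and then $A\nleq E$. By Lemma \ref{indexp}, a morphism defined on $\N_S(E)$ takes $E$ to a well placed subgroup. So we may assume that $E$ is well placed. Now \eqref{autE} and (F1) give a contradiction.
\end{proof}

\section{Groups generated by cycle groups and proof of Theorem \ref{thm.linear}}

\begin{hp}
$V$ is a finite-dimensional $\QQ_p$-space and $W\leq\GL(V)$ is finite.
\end{hp}

We write a cycle group as $F=\gen{x,h}$, with $x$ of order $p$ and $h$ of order $p-1$. Then $V=V_x\oplus V^x$, where $V_x=[V,x]$ is absolutely irreducible for $F$ and $V^x=\C_V(x)$ is centralized by $F$. An $x$-invariant subspace contains $V_x$ or lies in $V^x$, so it is $F$-invariant.

The \emph{support} of $H\leq W$ is $V_H=[V,H]$, and its \emph{degree} is $\dim V_H$. We call $H$ \emph{connected} if it is generated by cycle groups and is irreducible on $V_H$. It is then absolutely irreducible there, because $V_x$ occurs only once. Two connected subgroups whose supports meet non-trivially generate a connected subgroup. So if $g$ normalizes $W$ and has an eigenspace of codimension $e<p-1$, then $\gen{H,H^g}$ is connected of degree at most $\dim V_H+e$. Applying this to the involutions in cycle groups gives:
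\begin{equation}\label{step}
\parbox{0.85\textwidth}{if $W$ is connected, then a connected subgroup of smaller degree $d$ lies in a connected subgroup of degree $d'$ with $d<d'\leq d+(p-1)/2$.}
\end{equation}

We call a connected group $H$ \emph{monomial} if it is imprimitive on $V_H\otimes\ov{\QQ}_p$; the next lemma justifies the name. A \emph{homology} is a non-scalar element with an eigenspace of codimension $1$.

\begin{lemma}\label{imprim}
Let $H$ be connected of degree $n\geq p$.
\begin{enumerate}
\item The subgroup $H^+$ generated by the $p$-elements of the cycle groups in $H$ is absolutely irreducible on $V_H$.
\item Every system of imprimitivity for $H$ consists of lines. Each cycle group in $H$ permutes a suitable basis chosen from these lines as $\AGL_1(p)$, fixing $n-p$ of the vectors.
\item Let $N\leq\GL(V_H)$ be a finite non-scalar group normalized by $H$. Suppose that $H$ is generated by connected subgroups of smaller degree, each normalized by $N$. Then $N$ is not homogeneous. In particular $H$ is monomial.
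\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $H^+$ is irreducible over $\QQ_p$, so $\End_{H^+}(V_H)$ is a division algebra. Each $h$ normalizes this algebra and centralizes its non-zero module $V_H\cap V^x$. So $h$ centralizes the algebra, which is therefore $\QQ_p$.

(2) By (1), some $x$ moves a summand. The non-trivial eigenvalues of $x$ are simple, so the summands are lines and $x$ permutes them as a $p$-cycle. Suppose that some other $x$ is diagonal. Then $H$ has an abelian normal $p$-subgroup containing it. The homogeneous components of this subgroup over $\QQ_p$ have dimension at least $p-1>1$, so there is only one. This forces $V_H\cap V^x=0$, which is false. So every $x$ is a $p$-cycle. Its cycle group acts on the sum of the $p$ lines concerned as on $V_x\oplus1$, and it centralizes the other lines.

(3) One of the given subgroups $K$ is not centralized by $N$. Then $[N,K]\leq N\cap K$ is a normal subgroup of $N$ whose fixed space is proper and non-zero.
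\end{proof}

\begin{lemma}\label{monomial}
If $H$ is connected and monomial of degree $n\geq p+2$, then it acts on $V_H$ as $G(m,m,n)$ with $1<m\mid p-1$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the diagonal subgroup of $H$ and $\Sigma=H/\Delta$. The $p$-cycles in $\Sigma$ generate a transitive group, so $\Sigma$ is primitive. By Jordan's theorem \cite[Theorem 13.2]{Wie}, it is $(n-p+1)$-transitive. By the Frattini argument, $\N_\Sigma(\gen x)$ induces the full symmetric group on the fixed points of $x$. As $\Sigma$ contains the image of $F$, it contains a transposition. So $\Sigma=\Sym(n)$.

Let $\mu_m$ be the cyclic group of order $m$ generated by the ratios of the entries of the elements of $\Delta$. Taking commutators shows that $\Delta$ contains the diagonal subgroup of $G(m,m,n)$. Suppose $w\in H$ interchanges two lines with coefficients $a,b$, and acts on the others by scalars $c_j$. Commutators of $w$ with $p$-cycles on the other lines show that $c_i/c_j\in\mu_m$. Since $w^2\in\Delta$, also $ab/c_j^2\in\mu_m$. Apply this to $n-1$ elements $w$ lying over the simple transpositions, rescaling the basis vectors successively. We find that $H$ lies in the product of $G(m,1,n)$ and the scalars.

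By Lemma \ref{imprim}(2), each element of a cycle group has a diagonal entry $1$, and its non-zero entries have product $1$. So $H=G(m,m,n)$. We have $m>1$ by irreducibility, and $m\mid p-1$ because the character takes values in $\QQ_p$.
\end{proof}

\begin{lemma}\label{homology}
Let $p\geq5$, and let $H$ be connected, non-monomial and of degree $n\geq p+1$. If an element of $H$ acts on $V_H$ as a homology, then $H$ is $W(A_n)$ or $W(E_n)$.
\end{lemma}

\begin{proof}
Rescale the homology to a reflection. Its $H$-conjugates generate a finite reflection group $R$, which is homogeneous and hence irreducible. It has no non-scalar abelian characteristic subgroup, and $n\geq6$. By \cite{ST}, $R$ is $W(A_n)$, $W(E_n)$ or $G_{34}$. The last group would require $p=5$ and $\sqrt{-3}\in\QQ_5$, so it does not occur.

The normalizer of $R$ is the product of $R$ and the scalars. Each $h$ has non-zero rational trace $n-p+1$, so $h\in\pm R$, while $x\in R$. The groups $W(E_7)$ and $W(E_8)$ contain $-1$. In $W(A_n)$, and in $W(E_6)$ for $p=5$, no element normalizing $\gen x$ acts as $-1$ on $V^x$. Hence $H\leq R$. Finally $R'\leq H$ and $\det h=-1$, so $H=R$.
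\end{proof}

\begin{lemma}\label{green}
Let $H$ be connected of degree $n\geq p+1$ with $p^2\nmid|H|$, and let $F=\gen{x,h}\leq H$ be a cycle group. Write $\C_H(x)=\gen x\times C$. Then $V_H=P_x\oplus U_x$, where $P_x\geq V_x$ has dimension $p$, the group $C$ acts on $P_x$ by a scalar character $\mu$, and $U_x$ is a non-trivial absolutely irreducible $C$-module. Every $H$-invariant lattice in $V_H$ has a non-zero free summand as an $\gen x$-module.
\end{lemma}

\begin{proof}
The group $C$ acts on $V_x$ by scalars, so $\N_H(\gen x)=F\times C$. Extend scalars to a large unramified extension of $\ZZ_p$. By the Green correspondence, an $H$-invariant lattice restricts to $F\times C$ as the sum of a projective lattice and at most one non-projective indecomposable lattice $\Lambda_0$.

An indecomposable $(F\times C)$-lattice is the tensor product of an indecomposable $F$-lattice and an irreducible $C$-lattice. The indecomposable projective $F$-lattices have rank $p$ and involve $V_x$. An indecomposable $F$-lattice involving $V_x$ once, and otherwise only the trivial character, has rank at most $p$. This is because $H^1(\gen x,\ZZ_p[\zeta])$ has order $p$.

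Since $V_x$ occurs once and $n>p$, the projective part has rank exactly $p$. So $F$ centralizes $\Lambda_0$, and $\Lambda_0$ is irreducible for $C$. It is not trivial, because the Green correspondent of the trivial lattice is trivial.
\end{proof}

\begin{lemma}\label{five}
Let $p=5$, and let $W$ be connected of degree $8=\dim V$ with $25\mid|W|$. Then $W$ has a connected subgroup of degree $7$.
\end{lemma}

\begin{proof}
Suppose not, and fix a cycle group $F=\gen{x,h}$. By \eqref{step}, $F$ lies in a connected subgroup $H$ of degree $6$. We may assume that $H$ contains every cycle group with support in $V_H$. Some involution $t$ in a cycle group moves $V_H$. Then $V=V_H\oplus[V,t]$ and $[V_H,t]=[V,t]$. If $K\leq H$ were connected of degree $5$, then $\gen{H,K^t}$ or $\gen{K,K^t}$ would have degree $7$. So there is no such $K$. We claim:
\begin{equation}\label{nohom}
\text{no element of $\N_W(V_H)$ acts on $V_H$ as a homology.}
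\end{equation}
Indeed, the $H$-conjugates of such an element would preserve the support of every cycle group in $H$. By Lemma \ref{imprim}, $V_x$ would then be a sum of lines permuted by $H$, which it is not. By \eqref{nohom} and Lemma \ref{green}, some $c\in H$ acts on $V_H$ as a scalar different from $1$.

A Sylow $5$-subgroup of $W$ has the form $P=\gen x\times\gen{x'}$ with $[V,x']=V^x$. For $y\in\{x,x'\}$ write $\C_W(y)=\gen y\times G_y$, where $G_y$ acts on $[V,y]$ by a scalar character $\mu_y$. Let $\ov{G}_y\cong G_y/\Z(W)$ be the group induced on $\C_V(y)\otimes\mu_y^{-1}$, and let $\psi_y$ be the character of this module.

By the last part of Lemma \ref{green}, a $W$-invariant lattice is not the sum of its intersections with $V_x$ and $V^x$. Hence the reduction of $\psi_y$ modulo $5$ has a trivial constituent. The reduced module is uniserial for $P$. So $O_{5'}(\ov G_y)=1$, the Sylow $5$-subgroup of $\ov G_y$ is self-centralizing, and $\C_W(P)=P\times\Z(W)$.

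The only non-abelian simple subgroup of $\GL_4(\mathbb C)$ of order divisible by $5$ is $\mathrm{Alt}(5)$ \cite{Bl}. Therefore $\ov G_x\leq\Sym(5)$, and $\psi_x$ is the deleted permutation character, possibly multiplied by the sign. The image of $c$ has two eigenvalues, each of multiplicity $2$. So it is a double transposition, with fixed plane $V_H\cap V^x$. Unless $\ov G_x$ is dihedral of order $10$, some element of $\ov G_x$ acts on this plane with eigenvalues $1$ and $-1$, contrary to \eqref{nohom}. So $\ov G_x$ is dihedral of order $10$.

As $h$ centralizes $x'$, the groups $\gen x$ and $\gen{x'}$ are not conjugate, and $\N_W(P)$ induces $\C_4\times\C_2$ on $P$. Thus $W$ has five classes of elements of order $5$, represented by $x$, $x'$, $x'^2$, $xx'$ and $xx'^2$. Let $\chi$ be the character of $V$. The elements with $5$-part conjugate to $y$ contribute
\[m(y)=\frac1{|\C_W(y)|}\sum_g|\chi(yg)|^2\]
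to $\gen{\chi,\chi}=1$, where $g$ runs over the $5$-regular elements of $\C_W(y)$.

For $y\in\{x,x'\}$ we have $|\chi(yg)|=|\psi_y(g)-1|$. If $e_y$ is the order of the Sylow $5$-automizer in $\ov G_y$, this gives
\[m(y)=\frac15\Bigl(\gen{\psi_y,\psi_y}+1-\frac{16}{5e_y}\Bigr).\]
So $m(x)=7/25$ and $m(x')=m(x'^2)\geq6/25$. For $y=xx'$ or $xx'^2$, the group $\C_W(y)\leq\GL_2(\QQ_5(\zeta))$ has a normal $5$-complement, by Burnside's theorem. Its image in $\mathrm{PGL}_2$ has order divisible by $5$, and so is cyclic. Hence $\C_W(y)=P\times\Z(W)$ and $m(y)=4/25$. The five contributions add up to at least $27/25$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.linear}}]
If $p=3$, cycle groups are generated by reflections. The irreducible reflection groups of rank at least $3$ over $\QQ_3$ are Weyl groups \cite{CE}, and $W(B_n)$ is not generated by its cycle groups. So assume $p\geq5$, and take a counterexample with $n$ minimal.

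By Lemmas \ref{monomial} and \ref{homology}, $W$ is not monomial and contains no homology. By minimality, connected subgroups of degree less than $n$ have degree at most $p+1$. By \eqref{step}, $n\leq p+1+(p-1)/2$. So either $n<2(p-1)$ or $(p,n)=(5,8)$. Using Lemma \ref{five} in the second case, we get $p^2\nmid|W|$. We apply Lemma \ref{green} to $W$ and use its notation.

\textbf{Step 1:} \emph{every cycle group lies in a connected subgroup of degree $p+1$.} By Sylow's theorem it suffices to find one connected subgroup of that degree. Suppose there is none. Then each cycle group $F$ lies in a unique maximal connected subgroup $H_F$ of degree at most $p$. The group $C$ is non-abelian, and an element $1\neq g\in C'$ satisfies $\dim[V,g]\leq n-p<p-1$. So for every cycle group $F$, the group $\gen{F,F^g}$ is connected of degree less than $n$, and hence of degree at most $p$. Thus $\gen{g^W}$ normalizes every $H_F$, contrary to Lemma \ref{imprim}(3).

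\textbf{Step 2:} \emph{$n=p+2$, and a connected subgroup $H\geq F$ of degree $p+1$ is monomial with $P_x\leq V_H$.} By Lemma \ref{green} there is a $p'$-element $1\neq c\in\C_H(x)$. Its eigenvalues on $V_H$ are $\mu(c)$, taken $p$ times, and one further eigenvalue $\theta$. As $c$ is not a reflection, $\mu(c)\neq1$. So $P_x\leq V_H$, and $V_H\cap U_x$ is a line. Some $c'\in C$ moves this line, and then $\gen{H,H^{c'}}$ has degree $p+2$. So $n=p+2$. As $c$ is not a homology of $V$, we have $\theta\neq\mu(c)$. Since $H$ contains no reflection, it is monomial by Lemma \ref{homology}.

Considering the eigenspaces of $c$, we also see that $P_x$ is the sum of the $p$ lines moved by $x$, and that $U_x$ is the sum of the remaining line and $\C_V(H)$.

\textbf{Step 3:} \emph{the final contradiction.} As $W$ contains no homology, the group induced by $C$ on $U_x\otimes\mu^{-1}$ acts freely on the non-zero vectors. It is irreducible of degree $2$, so it has even order and contains $-1$. Let $\tau_x$ act as $1$ on $P_x$ and as $-1$ on $U_x$. Then $\tau_x$ lies in the product $W^*$ of $W$ and the scalars of order dividing $p-1$.

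Every connected subgroup $K\geq F$ of degree at most $p$ lies in one of degree $p+1$. If $V_K\leq P_x$, this follows from Steps 1 and 2. Otherwise some $c'\in C$ moves $V_K$, and we take $\gen{K,K^{c'}}$.

Let $\tau$ be a conjugate of $\tau_x$. Then $\gen{F,F^\tau}$ is connected of degree at most $p+1$, so it lies in a group $H$ as in Step 2. Both $\tau_x$ and $\tau_x^\tau$ are diagonal with respect to the lines of $H$ and $\C_V(H)$, so they commute. Hence $\gen{\tau_x,\tau}$ is a $2$-group. By Baer's theorem \cite[Theorem 3.8.2]{Gor}, $\tau_x\in O_2(W^*)$. But $O_2(W^*)$ is homogeneous of odd degree $p+2$, so it is scalar.
\end{proof}

\section{The torus of a sequence of fusion systems}

\begin{hp}\label{hp3}
For $\nu\in\mathbb N$, $\F_\nu$ is a saturated fusion system on a $p$-group $S_\nu$ of sectional rank at most $r$. A non-principal ultrafilter on $\mathbb N$ is fixed, and $|S_\nu|\to\infty$ along it.
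\end{hp}

We drop the index $\nu$ to denote ultraproducts, and we call ultraproducts of subsets or maps \emph{internal}. Finite subsets are internal. Words such as ``$p$-group'', ``cyclic'', ``generated'' and ``essential'' are understood coordinatewise when applied to internal objects. By {\L}o\'s's theorem, results on finite groups and fusion systems apply to such objects. The words ``finite'' and ``periodic'' keep their usual meaning, so $S$ is infinite. We also use \emph{countable compactness}: a descending sequence of non-empty internal sets has non-empty intersection.

A finite $p$-group $K$ is \emph{$p$-central} if $\Omega_1(K)\leq\Z(K)$. We need three more facts.
\begin{itemize}
\item[(F4)] The centralizer of a maximal normal elementary abelian subgroup $X$ of a $p$-group has $\Omega_1$ equal to $X$ \cite[Satz III.12.1]{Hup}.
\item[(F5)] If $K$ is $p$-central, then so is $K/\Omega_1(K)$ \cite{Bu}. Consequently $\Omega_i(K)$ has exponent at most $p^i$, and the $p$-th power map embeds each \emph{layer} $\Omega_{i+1}(K)/\Omega_i(K)$ in the previous one.
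\item[(F6)] Let $g$ be an automorphism of order dividing $p-1$ of a $p$-group $P$, and let $\mu\in\ZZ_p$ with $\mu^{p-1}=1$. Put $P(g,\mu)=\{y\in P\mid y^g=y^\mu\}$. If $P_1\unlhd P$ is $g$-invariant, then $P(g,\mu)$ maps onto $(P/P_1)(g,\mu)$, and $|P(g,\mu)|=|P_1(g,\mu)|\,|(P/P_1)(g,\mu)|$.
\end{itemize}
To prove (F6), reduce by induction to the case where $P_1$ is central and elementary abelian. Then $y\mapsto(y^g)^{1/\mu}$ acts on each relevant coset of $P_1$ as an affine map of order prime to $p$.

\begin{lemma}\label{torus}
There are a normal subgroup $A\cong(\ZZ/p^\infty)^d$ of $S$ with $d\geq1$, and an integer $\beta$, such that $|P:P\cap A|\leq\beta$ for every periodic subgroup $P\leq S$. The groups $A_j=\Omega_j(A)$ with $j\geq2$ are weakly closed, and they all have the same normalizer $\cN$ in $\F$.
\end{lemma}

\begin{proof}
By (F4), $S$ has an internal $p$-central normal subgroup $K$ of finite index. By (F5), the elements of finite order in $K$ form an infinite locally finite group with finitely many elements of order $p$. This is a Chernikov group \cite{KW}. Let $A$ be its divisible abelian subgroup of finite index. The existence of $\beta$ is then clear.

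By Lemma \ref{quad}(1), applied to $A_j$ for each $j\geq4$, an $\F$-essential subgroup containing $A_2$ contains $A$. Its automorphisms normalize $A$, which is the largest divisible periodic subgroup of $S$. Now apply Alperin's fusion theorem.
\end{proof}

\begin{lemma}\label{pcentral}
Let $A^0\leq A$ be divisible. Let $T\geq A$ be an internal subgroup of $S$ that normalizes $A^0$ and centralizes $\Omega_1(A^0)$ and $\Omega_1(A/A^0)$. Then $T$ has a finite normal subgroup $N$ such that
\begin{enumerate}
\item $T/N$ is $p$-central;
\item $[N,A]=1$, and $AN$ is the set of elements of finite order in $T$;
\item $N$ is invariant under the internal automorphisms of $T$ that normalize $A^0$.
\end{enumerate}
If $A^0=1$, we may take $N=\{y\in T\mid y^{p^j}=1\}$ for some $j\geq1$.
\end{lemma}

\begin{proof}
Put $N_0=\Omega_1(A^0)$ and $N_{j+1}/N_j=\Omega_1(\Z_2(T/N_j))$. These factors have exponent $p$, so each $N_j$ is finite. The group $T$ centralizes $\Omega_1(A/N_0)$, and hence every layer of $A/N_0$. By induction, $(N_j\cap A)/N_0=\Omega_j(A/N_0)$.

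The index $|N_j:N_j\cap A|$ is non-decreasing and at most $\beta$. So $N_{j+1}\leq AN_j$ for some $j\geq1$. Put $N=N_j$. Then $\Omega_1(\Z_2(T/N))=\Omega_1(AN/N)$ is central, so it is a maximal normal elementary abelian subgroup of $T/N$. By (F4) it equals $\Omega_1(T/N)$. By (F5), all elements of finite order lie in $AN$.

An automorphism of finite order of $A/N_0$ that centralizes $\Omega_1(A/N_0)$ is trivial. So $N$ centralizes $A/N_0$, and hence the divisible group $A$. If $A^0=1$, then $N$ has exponent at most $p^j$ and contains $A_j$. This gives the last assertion.
\end{proof}

Take $N$ as in Lemma \ref{pcentral} for $T=\C_S(A_1)$ and $A^0=1$. Letting $j$ tend to infinity sufficiently slowly with $\nu$, we obtain from the groups $A_j$ an internal weakly closed homocyclic subgroup $\widehat A\geq A$ that is centralized by $N$. Then $\cN=\N_\F(\widehat A)$, the elements of finite order in $\widehat A$ are those of $A$, and every finite subgroup of $\C_S(A)$ centralizes $\widehat A$. We apply Section 1 with $\widehat A$ in the role of $A$. The integers $\ell$ occurring there tend to infinity with $\nu$.

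Let $\Lambda=\Hom(\ZZ/p^\infty,A)\cong\ZZ_p^d$, and from now on let $V=\Lambda\otimes\QQ_p$. Subspaces of $V$ correspond to divisible subgroups of $A$. For the rest of the section assume:
\begin{equation}\label{model}
\text{$\cN$ has a model $M$, and $\C_M(A_1)$ is a $p$-group.}
\end{equation}
By Lemma \ref{extend}(1) and (F3), each $h_i$ is induced by an element of $M$ of order $p-1$, which we also call $h_i$.

\begin{definition}
A \emph{bead triple} $(Q,x,h)$ is an $M$-conjugate of a triple $(Q_i,x_i,h_i)$ arising from a well placed subgroup. We call $Q$ a \emph{bead}.
\end{definition}

\begin{lemma}\label{bead}
Let $(Q,x,h)$ be a bead triple. Then $\gen{x,h}$ acts on $V$ as a cycle group. If $J\leq\C_S(A)$ is a finite normal subgroup of $M$, then $[J,h]\leq A$.
\end{lemma}

\begin{proof}
We may assume that the triple is $(Q_i,x_i,h_i)$, and we use the notation of Section 1. The group $\ov A=AB/B$ is a divisible $\cO$-module with socle $\ov{Z_1}$. Since $\rho(x_j)$ is an idempotent of rank $1$, the element $x_j$ has exactly one non-trivial eigenvalue on the corresponding $\QQ_p(\zeta)$-space. So $[\ov A,x_j]\cong\QQ_p(\zeta)/\cO$, and the fixed subgroup of $x_j$ in this group is $\gen{z_j}$. For $j\neq i$, the group $\gen{x_i,h_i}$ centralizes $x_j$ and $z_j$, so it centralizes $[\ov A,x_j]$ by (F2). It also centralizes $B$. As $\ov A=[\ov A,u]$ is the sum of the groups $[\ov A,x_j]$, the first assertion follows.

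By Lemma \ref{extend}(2), $J\leq\widehat AD_0$. So $[J,h_i]\leq J\cap\widehat A\leq A$.
\end{proof}

Let $V_0$ be the sum of the spaces $V_x$ over all bead triples. Let $W\leq\GL(V_0)$ be the group generated by the corresponding cycle groups.

\begin{theorem}\label{finite}
The group $W$ is finite.
\end{theorem}

\begin{proof}
By countable compactness, the image $\Gamma$ of $M$ in $\GL(\Lambda)$ is closed, and the image of $\C_M(A_1)$ is open in $\Gamma$. Let $\mathfrak g\leq\End(V)$ be the Lie algebra of the $p$-adic Lie group $\Gamma$. Fix a bead triple and put $F=\gen{x,h}$. Each $(p-1)$-th root of unity $\mu\neq1$ is a simple eigenvalue of $h$ on $V$, with an eigenvector $v_\mu\in V_x$. We claim:
\begin{equation}\label{kill}
\text{if $\psi\in\mathfrak g$ and $\psi^h=\mu\psi$ with $\mu\neq1$, then $v_\mu\psi=0$.}
\end{equation}
We may assume that $\psi\neq0$ and, after scaling, that $\exp\psi$ is induced by $\C_M(A_1)$. Apply (F6) to $\C_M(A_j)\unlhd\C_M(A_1)$ for every $j$, and use countable compactness. We obtain $s\in\C_M(A_1)$ inducing $\exp\psi$ with $s^h=s^\mu$. As $s$ has infinite order, the internal cyclic group it generates contains a copy of $\ZZ/p^\infty$. This copy lies in $A$, is centralized by $s$, and is raised to the power $\mu$ by $h$. So $s$ fixes $v_\mu$, which proves \eqref{kill}.

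The projection of $\mathfrak g$ to $\Hom(V_x,V^x)$ is a sum of copies of the $F$-module $V_x$. If it were non-zero, it would contain an eigenvector for $h$ with eigenvalue $-1$. Such a map is non-zero on $v_{-1}$, contrary to \eqref{kill}. So $\mathfrak g$ preserves $V_x$.

Let $\mathfrak h$ be the image of $\mathfrak g$ in $\End(V_x)$. The centralizer of $x$ in $\End(V_x)$ is the field $\QQ_p(\zeta)$, on which $h$ induces a generator of the Galois group. By \eqref{kill}, $\C_{\mathfrak h}(x)$ consists of scalars. A Lie algebra with a fixed-point-free automorphism of prime order is nilpotent \cite{Hig}, so $\mathfrak h$ is nilpotent. Over $\ov\QQ_p$, the common eigenspaces of $\mathfrak h$ span a non-zero $F$-submodule, and hence all of $V_x$. There are fewer than $p$ of them, so $x$ preserves each. Thus $\mathfrak h=\C_{\mathfrak h}(x)$ is scalar.

So $V_0$ is a direct sum of common eigenspaces of $\mathfrak g$, and each $V_x$ lies in one of them. Since $F$ centralizes $V_0/V_x$, it preserves each eigenspace, and it has determinant $\pm1$ there. The Lie algebra of the closure of $W$ is therefore scalar and of trace zero on each eigenspace. So this compact group has dimension $0$.
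\end{proof}

\section{Consequences of simplicity}

\begin{hp}\label{hp4}
Hypothesis \ref{hp3} holds and every $\F_\nu$ is simple.
\end{hp}

Then $O_p(\F)=1$, so well placed subgroups exist. If $\cE$ is weakly normal in $\F$, then $O^{p'}(\cE)$ is normal \cite[Theorem A]{Cr}. So $\F$ has no proper non-trivial weakly normal subsystem. For a well placed subgroup $E$ we keep the notation $Q$, $Q_i$, $h_i$, $D$, $E_0$ and $L$. Since $\C_S(Q)\leq E_0$,
\begin{equation}\label{inD}
\text{a subgroup of $S$ centralized by all the $Q_i$ and $h_i$ lies in $D$.}
\end{equation}

\begin{lemma}\label{criterion}
Let $X\unlhd\cN$ and $J=\hyp(\C_\F(X))$. Suppose that for every well placed subgroup, $D$ contains $X$ or $J$. Then $J=1$ or $J=S$.
\end{lemma}

\begin{proof}
The subsystem $O^p(\C_\F(X))$ on $J$ is normal in $\N_\F(X)$, being characteristic in a normal subsystem \cite{As}. By Theorem \ref{generation}, $\F$ is generated by $\N_\F(X)$ and by automorphisms that centralize $J$. So $J$ is strongly closed, and every $\F$-morphism between subgroups of $J$ lies in $\N_\F(X)$. Hence $O^p(\C_\F(X))$ is weakly normal in $\F$.
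\end{proof}

\begin{lemma}
Condition \eqref{model} holds.
\end{lemma}

\begin{proof}
Take $N$ and $j$ from Lemma \ref{pcentral} for $T=\C_S(A_1)$ and $A^0=1$. Put $X=A_{j+1}$ and $J=\hyp(\C_\F(X))$. Let $X\leq P\leq\C_S(X)$, and let $\alpha$ be a $p'$-automorphism of $P$ centralizing $X$. Then $\alpha$ normalizes $P\cap N$ and centralizes $\Omega_1(P/(P\cap N))$. So $[P,\alpha]\leq N$ by \cite[Theorem 5.3.10]{Gor}. Hence $J\leq N$.

Let $E$ be well placed. By Lemma \ref{extend}, $J\leq\widehat AD_0$, and $h_i$ extends to an $\cN$-automorphism of $\widehat AE_0$ of order $p-1$. This extension normalizes $J$, and $[J,h_i]\leq J\cap\widehat A\leq X$. So $J=\C_J(h_i)\times[J,h_i]$, and the second factor is central in $\cE=O^p(\C_\F(X))$.

The transfer $J\to J/J'$ of $\cE$ vanishes on the focal subgroup, which is $J$. It raises central elements of $\cE$ to a power prime to $p$ \cite[Section I.8]{AKO}. Therefore $[J,h_i]=1$. As $J\unlhd S$, it is also centralized by $Q_i=[Q_i,h_i]$. So $J\leq D$ by \eqref{inD}, and $J=1$ by Lemma \ref{criterion}.

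Thus $\C_\F(X)$ is the fusion system of the $p$-group $\C_S(X)$. This group is therefore normal and centric in $\cN$. So $\cN$ has a model $M$, and $\C_M(X)=\C_S(X)$. Finally, $\C_M(A_1)/\C_M(X)$ is a $p$-group.
\end{proof}

Write $V_0=V^1\oplus\dots\oplus V^c$ as a sum of irreducible $W$-modules. Each bead triple acts non-trivially on exactly one summand $V^a$, and we call $a$ its \emph{type}. The summands are pairwise non-isomorphic, so $M$ permutes them. Let $A^0,A^1,\dots,A^c$ be the divisible subgroups of $A$ corresponding to $V_0,V^1,\dots,V^c$.

The type of a triple can be read from the action of $h$ on the finite groups $\Omega_1(A^a)$. So the triples of a given type form an internal set. Let $M^a$ be the internal subgroup generated by the elements $h$ of type $a$, and let $M_0=\gen{M^1,\dots,M^c}\unlhd M$. Then $M^a$ contains $A^a$ and the beads of type $a$. The group $M_0$ induces $W$ on $V_0$ and centralizes $A/A^0$. Put
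\[T=\C_M(\Omega_1(A^0))\cap\C_M(\Omega_1(A/A^0)).\]
This is a normal $p$-subgroup of $M$. Let $N\unlhd M$ be the subgroup of $T$ given by Lemma \ref{pcentral}. By Lemma \ref{bead} and (F5),
\begin{equation}\label{factors}
\parbox{0.85\textwidth}{$M_0$ centralizes $AN/A$, and every layer of $T/N$ embeds as an $M$-module in $\Omega_1(AN/N)$.}
\end{equation}

\begin{lemma}\label{commute}
The group $O^p(\C_M(\Omega_1(A^a)))$ centralizes $M^a$. Moreover $\C_M(M_0)=1$ and $M_0=M^1\times\dots\times M^c$.
\end{lemma}

\begin{proof}
Let $\theta$ be a $p'$-element of $\C_M(\Omega_1(A^a))$, and let $h$ have type $a$. Then $\theta$ normalizes $A^a$, and so centralizes it. The commutator $[\theta,h]$ centralizes $V_0$ and $V/V_0$, so it lies in $T$. Hence $\theta$ commutes with some $T$-conjugate $h'$ of $h$.

We have $[A,h']\leq A^a$. By \eqref{factors}, every composition factor of $T$ as a $\gen{\theta,h'}$-group is therefore centralized by $\theta$ or by $h'$. So $T=\C_T(h')\C_T(\theta)$, and $\theta$ centralizes $[T,h']$. As $h\in h'[T,h']$, the element $\theta$ centralizes $h$. This proves the first assertion, and it shows that $[M^a,M^b]=1$ for $a\neq b$.

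By \eqref{inD} and Theorem \ref{generation}, $O_p(\C_M(M_0))$ is normal in $\F$, so it is trivial. As $\C_M(O_p(M))\leq O_p(M)$, we get $\C_M(M_0)=1$. It follows that the product is direct.
\end{proof}

\begin{theorem}\label{irreducible}
The group $W$ is irreducible on $V_0$.
\end{theorem}

\begin{proof}
Put $S^a=S\cap M^a$ and $S_0=S\cap M_0=S^1\times\dots\times S^c$. We first show that $M$ normalizes each $M^a$.

Let $E$ be well placed, with involution $t$. On $E_0$, the map $t$ agrees with conjugation by a product of powers of the $h_i$. By (F1), $t$ is induced on $E$ by an element of $\Z(E_0)M_0$. This element normalizes each $M^a$, because $E_0$ contains $\C_{S^a}(Q)\neq1$. So
\[E\cap S^a=(Q\cap S^a)(D\cap S^a).\]
Here $Q\cap S^a$ is the product of the $Q_i$ of type $a$. Hence $L$ normalizes $E\cap S^a$. Also $[E,L]=Q\leq S_0$. By Theorem \ref{generation}, $S_0$ is strongly closed. For the same reason, each $\varphi\in\Hom_\F(P,S)$ has a permutation $\sigma\in\Sym(c)$ with $(P\cap S^a)\varphi\leq S^{a\sigma}$ for all $a$.

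Let $\Delta$ be the set of $\F$-centric subgroups that meet every $S^a$ non-trivially. It is closed under $\F$-conjugation and under taking overgroups. If $P$ is centric and radical, then $\N_{\Z(S_0)}(P)$ stabilizes the $\Aut_\F(P)$-invariant series $1\leq P\cap S_0\leq P$. So $\Z(S_0)\leq P$ and $P\in\Delta$. By \cite{Ch,GL}, there is therefore a proper locality $(\mathcal L,\Delta,S)$ over $\F$.

For $P\in\Delta$ the permutation $\sigma$ is determined by $\varphi$. So we obtain a homomorphism of partial groups $\mathcal L\to\Sym(c)$. Its kernel is a partial normal subgroup containing $S_0$. Partial normal subgroups of $\mathcal L$ are in bijection with normal subsystems of $\F$ \cite[Theorem A]{CH}, so the kernel is $\mathcal L$. As $O_p(M)\in\Delta$, the group $M$ normalizes each $M^a$. In particular, all the $Q_i$ of a well placed subgroup $E$ have the same type, which we call the type of $E$.

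Suppose that $c\geq2$. Put $X=\Omega_2(A^1)$, $J=\hyp(\C_\F(X))$ and $C=\C_M(M^1)$. If $E$ has type $1$, then $X\nleq E$, because $[E\cap A,x_1,x_1]=1\neq[X,x_1,x_1]$. If $E$ has another type, then $X\leq D$ and $[E,L]\leq C$.

Let $P\geq X$, and let $\alpha\in\Aut_\F(P)$ be a $p'$-element centralizing $X$. By Theorem \ref{generation} and the preceding paragraph, there is $m\in M$ with $y\alpha\in y^mC$ for all $y\in P$. As $X\cap C=1$, the element $m$ centralizes $X$. So $mC$ is a $p$-element by Lemma \ref{commute}, and $[P,\alpha]\leq C$.

Thus $J\leq C$. So $J\neq S$, and by \eqref{inD} we have $J\leq D$ whenever $E$ has type $1$. By Lemma \ref{criterion}, $J=1$. But $J$ contains $Q=[Q,L]$ when $E$ has type $2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

We keep Hypothesis \ref{hp4} and the notation of Section 4, and put $n=\dim V_0\geq p-1$. The finite group $W$ acts faithfully on $\Omega_1(A^0)$. So $M_0\cap T$ centralizes $A^0$, and $M_0T/T\cong W$.

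\begin{lemma}\label{cyclic}
Let $g\in M_0$ have order dividing $p-1$, and let $\mu\neq1$ be a simple eigenvalue of $g$ on $V$. Then $T(g,\mu)$ is a cyclic subgroup.
\end{lemma}

\begin{proof}
By \eqref{factors}, $(AN)(g,\mu)=A(g,\mu)\cong\ZZ/p^\infty$, and $\mu$ has multiplicity at most $1$ on each layer of $T/N$. The layers on which it occurs are the first $m$, where $m\geq1$ depends on $\nu$. By (F6), $|T(g,\mu)|=p^m|N(g,\mu)|$, and some $y\in T(g,\mu)$ has order $p^m$ modulo $N$. The element $y^{p^{m-1}}$ lies in $A(g,\mu)\setminus N$, so $\gen y\cap N=N(g,\mu)$. Comparing orders gives $T(g,\mu)=\gen y$.
\end{proof}

\begin{theorem}\label{small}
Suppose that $p\geq5$ and $n\leq p+1$, or that $p=3$ and $n=2$. Then $\F$ satisfies Theorem \ref{thm.main}(3).
\end{theorem}

\begin{proof}
As $n<2(p-1)$, a Sylow $p$-subgroup of $W$ has order $p$. So the image of $S\cap M_0$ in $W$ is generated by an element $x$ from a bead triple $(Q,x,h)$.

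The group $M_0$ is generated by $p'$-elements, so by \eqref{factors} it centralizes $AN/A^0$. For $y\in AN$, the map $f_y\colon M_0\cap T\to A^0$ given by $w\mapsto[w,y]$ is thus an $M_0$-equivariant homomorphism. It is additive in $y$. If $f_y$ is trivial, then commutation with $y$ defines a class in $H^1(W,A^0)$. This group embeds in
\[H^1(\gen{x,h},A^0)\cong H^2(\gen x,\Lambda\cap V_0)^{\gen h}.\]
The latter is zero, because $h$ centralizes $V^x$ and acts non-trivially on $H^2(\gen x,\ZZ_p)$. So in that case $y\in A^0\C_M(M_0)=A^0$. Thus $y\mapsto f_y$ is injective on $AN/A^0$.

Let $Z$ be the fixed subgroup of $x$ in $[A,x]$; it has order $p$. A $W$-submodule of $\Omega_1(A^0)$ not containing $Z$ meets $[A,x]$ trivially. By Sylow's theorem it is then centralized by every bead triple, so it is trivial. Hence $\Omega_1(A^0)$ has a unique minimal submodule. Some $h'$ from a bead triple has an eigenvalue $\mu\neq1$ on it.

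If $y$ has order $p$ modulo $A^0$, then the image of $f_y$ lies in $\Omega_1(A^0)$ and contains that submodule. By (F6), $f_y$ is non-trivial on $(M_0\cap T)(h',\mu)$. This group is cyclic by Lemma \ref{cyclic}, and $f_y$ maps it into the group $A_1(h',\mu)$ of order $p$. So $AN/A^0$ has at most one subgroup of order $p$. It follows that $\Omega_1(T)$ is elementary abelian of order $p^n$ or $p^{n+1}$, and that $|\Omega_1(A/A^0)|\leq p$.

Let $s\in S$. On $V_0$, the element $s$ centralizes $x$. Some $p$-power of it is a scalar, since $s$ normalizes the finite absolutely irreducible group $W$. On $V_x$ it acts as a principal unit of $\ZZ_p[\zeta]$ with a power in $\ZZ_p$, and hence as an element of $\gen\zeta(1+p\ZZ_p)$. So after multiplication by a power of $x$ and a scalar in $1+p\ZZ_p$, it has finite $p$-power order and centralizes $V_x$. It then centralizes $V_0$, because $n-(p-1)<p-1$. Therefore $S=T\gen x$ and $|S:T|=p$. The group $T$ is weakly closed, since $A_2\leq T\unlhd M$.

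By Laffey's theorem \cite{La}, a $p$-group $P$ of odd order has a generating set of size at most $\log_p|\Omega_1(P)|$. So $T$ has sectional rank at most $n+1$, and $S$ has sectional rank at most $n+2$.

An $\F$-essential subgroup containing $\widehat A$ is centric and radical in $\cN$, so it equals $T$. Any other is conjugate to a well placed subgroup $E$. The proof of Lemma \ref{bead} shows that $k(p-1)\leq n$. So $k=1$ and $E=E_0=Q_1\C_S(Q_1)$. As $E$ is centric, its conjugates have the same form.
\end{proof}

In all other cases, Theorems \ref{finite} and \ref{irreducible} show that $W$ is one of the groups in Theorem \ref{thm.linear}. We assume this from now on. The pointwise stabilizer of a subspace is a parabolic subgroup, and the following properties can be read from the parabolic subgroups of $W$.
\begin{itemize}
\item Each cycle group of $W$ is a Sylow $p$-normalizer in a parabolic subgroup $W(A_{p-1})$, and this lies in a reflection subgroup $\Sigma=W(A_p)\cong\Sym(p+1)$.
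\item The cycle groups form a single conjugacy class, except in $W(F_4)$. There they form two classes, and each generates a subgroup $W(D_4)$ containing no element of order $3$ from the other class.
\item Two reflections generate a $p'$-group, unless $p=3$ and they generate a cycle group.
\end{itemize}
The reflection lattice of $\Sigma$ over $\ZZ_p$ has rank $p$. So it is projective, and it is irreducible modulo $p$.

For $e\geq1$ we define a $W$-module $T(W,e)$. If $W=G(m,m,n)$, it is the monomial module $(\ZZ/p^e)^n$. Otherwise it is $\Lambda_r/(\Lambda_r\cap p^e\Lambda_w)$, where $\Lambda_r$ and $\Lambda_w$ are the root and weight lattices over $\ZZ_p$.

\begin{lemma}\label{M0}
We have $M_0=T_0\rtimes W$ with $T_0\cong T(W,e)$, for some $e$ depending on $\nu$.
\end{lemma}

\begin{proof}
Let $s\in M_0$ be an involution lying over a reflection. By Lemma \ref{cyclic}, the elements of $T$ inverted by $s$ form a cyclic group $T_s$. As $T=\C_T(s)T_s$, we have $T_s=[T,s]\unlhd T$. Also $\Omega_1(T_s)=[A_1,s]$.

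Two distinct reflections generate a $p'$-group or lie in a subgroup $\Sigma$. In either case their commutator subgroups in $A_1$ are distinct. So $T_s\cap T_{s'}=1$ when $s$ and $s'$ lie over distinct reflections. Hence the group $T_0=[T,M_0]$, which is generated by the $T_s$, is abelian.

Write $W=\Delta\rtimes W_1$. If $W=G(m,m,n)$, then $\Delta$ is the diagonal subgroup and $W_1=\Sym(n)$; otherwise $\Delta=1$. Lift $\Delta$ to a $p'$-subgroup of $M_0$. By the Frattini argument, we can lift the simple reflections of $W_1$ to involutions $s_i$ normalizing this subgroup. Each Coxeter relator $(s_is_j)^{m_{ij}}$ lies in $T$ and is inverted by both $s_i$ and $s_j$, so it is trivial. Thus $M_0T=T\rtimes W$, and $M_0=O^p(M_0T)=T_0\rtimes W$. By Lemma \ref{commute}, $\C_{T_0}(W)=1$.

Let $W=G(m,m,n)$. The group $\C_{T_0}(\Delta)$ contains no $\Omega_1(T_s)$. So it is centralized by $W$, and is trivial. By \eqref{factors}, $T_0$ is the sum of the $n$ eigenspaces for the coordinate characters of $\Delta$. For a transposition $s$, the cyclicity of $T_s$ forces the two eigenspaces it interchanges to be cyclic, and the others to be centralized. So $T_0\cong T(W,e)$.

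In the remaining cases write $T_0$ additively. It is the sum of the groups $T_{s_i}$. We choose generators $\alpha_i$ of these groups successively along the Dynkin diagram, so that the $s_j$ act on them as on the simple roots.
\begin{itemize}
\item If $s_i$ and $s_j$ commute and $i\neq j$, then $[T_{s_i},s_j]\leq T_{s_i}\cap T_{s_j}=0$.
\item Across a simple bond put $\alpha_j=\alpha_is_js_i$. Then $\alpha_is_j=\alpha_js_i$, and this element equals $\alpha_i+\alpha_j$ because $T_{s_i}\cap T_{s_j}=0$.
\item Across the double bond, $\gen{s_i,s_j}$ is a $p'$-group with no linear constituent on $T_{s_i}+T_{s_j}$. So this module is a quotient of its reflection lattice.
\end{itemize}
Thus $T_0$ is a quotient of $\Lambda_r$ in which all simple roots have the same order $p^e$. As $\C_{T_0}(W)=0$, a vector maps to zero exactly when its pairings with the simple coroots are divisible by $p^e$. So $T_0\cong T(W,e)$.
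\end{proof}

As $W$ is generated by cycle groups coming from bead triples, every cycle group of $W$ comes from a bead triple. The next two lemmas do not use simplicity. Besides Hypothesis \ref{hp3} and \eqref{model}, they use only that
\begin{equation}\label{setting}
\parbox{0.85\textwidth}{$M$ has a normal subgroup $M_0=T(W,e)\rtimes W$ containing all bead triples, and every cycle group of $W$ comes from a bead triple.}
\end{equation}

\begin{lemma}\label{beads}
The beads are extraspecial, and the set of beads is determined by the group $M_0=T_0\rtimes W$.
\end{lemma}

\begin{proof}
Let $F\leq\Sigma$ be a cycle group of $W$. Then $T_0=[T_0,\Sigma]\times\C_{T_0}(\Sigma)$. As an $F$-module, the first factor is the permutation module on $p$ points over some $\ZZ/p^a$. Hence $H^1(F,T_0)=0$, and the complements $\gen{x,h}$ to $T_0$ in $T_0F$ are conjugate.

Choose the generators so that $x^h=x^\lambda$. Then $T_0$ has a unique subgroup $\gen z$ of order $p$ with $z^h=z^{1/\lambda}$. The beads are therefore exactly the groups $\gen{x,z}$ obtained in this way. As $h$ centralizes $\C_{T_0}(x)$, they are non-abelian.
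\end{proof}

Let $S_0=S\cap M_0$. Suppose that $Q=Q_1\cdots Q_k\leq S_0$ is a product of pairwise commuting beads, and let $D\leq\N_{S_0}(Q)$. We call a $p'$-automorphism of $QD$ \emph{standard} if it normalizes each $Q_i$ and centralizes $D$ and $\Z(Q)$. Let $\cE$ be the fusion system on $S_0$ generated by $\F_{S_0}(M_0)$ and all standard automorphisms. By Lemma \ref{beads}, its isomorphism type depends only on $W$ and $e$.

\begin{lemma}\label{standard}
$\cE$ is an $\F$-invariant subsystem of $\F$. If $M=M_0$, then $\cE=\F$.
\end{lemma}

\begin{proof}
We begin with a consequence of (F1). Let $P$ be centric and $D\leq\N_S(P)$. Let $\gamma\in\Aut_\F(P)$ be a $p'$-element that commutes with $\Aut_D(P)$ and centralizes $\Z(P)$. Then $\gamma$ has an extension to $PD$ of order prime to $p$, and $[D,\gamma]\leq\Z(P)$. By coprime action,
\begin{equation}\label{ext}
\text{$\gamma$ extends to an $\F$-automorphism of $PD$ centralizing $D$.}
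\end{equation}

Let $Q^*$ be $\F$-conjugate to a bead, and let $\gamma$ be a $p'$-automorphism of $Q^*$ centralizing $\Z(Q^*)$. We claim that $\gamma$ extends to an $\F$-automorphism of $Q^*\C_S(Q^*)$ centralizing $\C_S(Q^*)$. It suffices to treat a fully normalized $Q^*$. Then $Q^*=Q_i\varphi$, where $Q_i$ belongs to a well placed subgroup and $\varphi$ is defined on $E_0$. Every $p'$-automorphism of $Q_i$ is conjugate under $\Inn(Q_i)$ to one commuting with $t$. So Lemma \ref{single} provides the required extension to the centric subgroup $E_0\varphi$. Applying \eqref{ext} along a subnormal series from $E_0\varphi$ to $Q^*\C_S(Q^*)$ proves the claim.

Now let $\gamma$ be a standard automorphism of $QD$. Choose a morphism $\varphi\colon\N_S(Q)\to S$ with $Q\varphi$ fully normalized. Apply the claim to each $Q_i\varphi$. We find that the automorphism of $Q\varphi$ corresponding to $\gamma$ extends to an $\F$-automorphism of the centric subgroup $Q\varphi\,\C_S(Q\varphi)$ centralizing $\C_S(Q\varphi)$. By \eqref{ext}, applied with $D\varphi$, we get $\gamma\in\Aut_\F(QD)$. So $\cE\leq\F$.

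For a well placed subgroup $E$ we have $[E,L]=Q\leq S_0$. So $S_0$ is strongly closed by Theorem \ref{generation}. The $p'$-elements of $L$ restrict to standard automorphisms of $E\cap S_0=Q(D\cap S_0)$. Moreover $M=M_0\N_M(S_0)$, and $\N_M(S_0)$ normalizes $\cE$. By Theorem \ref{generation} again, every $\F$-morphism between subgroups of $S_0$ is the composite of a morphism of $\cE$ and an element of $\Aut_M(S_0)$. Both assertions follow.
\end{proof}

It remains to show that $\cE$ is saturated. We do this by comparing it with a known saturated fusion system $\cG(W,e)$.
\begin{itemize}
\item If $W$ is a Weyl group, including $G(2,2,n)=W(D_n)$, choose a prime power $q$ such that $q-1$ has $p$-part $p^e$. Let $\cG(W,e)$ be the $p$-fusion system of the simple Chevalley group of that type over $\mathbb F_q$.
\item If $W=G(m,m,n)$ with $m\geq3$, choose $q$ of order $m$ modulo $p$ such that $q^m-1$ has $p$-part $p^e$. Let $\cG(W,e)$ be $O^{p'}$ of the $p$-fusion system of $\PSL_{mn}(q)$, which is also that of $\GL_{mn}(q)$.
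\end{itemize}
In both cases the Sylow group has a centric abelian normal subgroup $T(W,e)$ with automizer $W$. In the first case this is the $p$-part of a split maximal torus. In the second it is the $p$-part of $\GL_1(q^m)^n$, and the subsystem has index $m$ \cite[Theorem B]{Ru}; see also \cite{OR}.

\begin{theorem}\label{large}
$\F\cong\cG(W,e)$.
\end{theorem}

\begin{proof}
The systems $\cG=\cG(W,e_\nu)$ satisfy Hypothesis \ref{hp3}. We mark the objects attached to them with $\sharp$. The group $T_0^\sharp=T(W,e)$ is the centralizer of $A_2^\sharp$ in $S^\sharp$. It is abelian and strongly closed in $\cN^\sharp$, and hence normal. So $\cN^\sharp$ has a model $M^\sharp$ with $M^\sharp/T_0^\sharp\cong W$, and \eqref{model} holds. This extension splits, by the argument with Coxeter relators in Lemma \ref{M0}.

Let $W^\sharp\unlhd W$ be generated by the cycle groups that come from bead triples of $\cG$. By Theorem \ref{generation}, $S^\sharp\cap T_0^\sharp W^\sharp$ is strongly closed. Up to conjugacy, an element of order $p$ in any cycle group of $W$ is represented by a permutation matrix in a subgroup $\SL_p(q)$ or $\GL_p(q^m)$. This matrix is diagonalizable in that subgroup, so it is conjugate into $T_0^\sharp$. The same then holds in $\cG$, because a saturated fusion system is generated by its subsystem $O^{p'}$ and automorphisms of the Sylow group. So $W^\sharp$ contains all these elements of order $p$. It follows that every cycle group of $W$ comes from a bead triple, and \eqref{setting} holds for $\cG$ with $M_0^\sharp=M^\sharp$.

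By Lemma \ref{standard}, applied to $\cG$, we have $\cG\cong\cE$. So $\cE$ is saturated. By the same lemma, applied to $\F$, it is weakly normal in $\F$. Hence $\F=\cE\cong\cG$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.main}}]
Suppose there are infinitely many pairwise non-isomorphic simple saturated fusion systems $\F_\nu$, on $p$-groups $S_\nu$ of sectional rank at most $r$, that satisfy none of (1)--(3). A finite $p$-group supports only finitely many fusion systems, so $|S_\nu|\to\infty$ and Hypothesis \ref{hp4} holds. By Theorems \ref{small} and \ref{large}, almost all $\F_\nu$ satisfy one of (1)--(3). This is a contradiction.
\end{proof}

\end{document}
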